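\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Quantized function algebras at $q=0$: the Kac--Moody case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giri and Pal proved that the irreducible representations of the crystallization of $C(SU_q(3))$ are the $q\to0+$ limits of Soibelman's representations. We study this question for an arbitrary symmetrizable Kac--Moody algebra. The kernels of the irreducible representations at $q=0$ are classified by a directed ideal $I$ of the Bruhat order together with a character of an explicit lattice $P_I$. A kernel belongs to one irreducible representation if $I$ is finite, and to continuum many if $I$ is infinite. Every irreducible representation is a strong-$*$ limit of Soibelman representations, with convergence of the norms of all polynomials in the generators. The Weyl group element can be kept fixed in this limit exactly when $I$ is finite.
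\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 17B37, 17B67, 20G42, 46L67.

\section{Introduction}

Let $K$ be a simply connected compact semisimple Lie group with Weyl group $W$ and maximal torus $T$. For $0<q<1$, Soibelman showed that the irreducible representations of $C(K_q)$ form a family $\psi^{(q)}_{w,t}$ indexed by $W\times T$ (see \cite{KS}). Giri \& Pal \cite{GP1} introduced a $C^*$-algebra $A_n(0)$ that plays the role of $C(SU_q(n+1))$ at $q=0$. Their main theorem says that the irreducible representations of $A_2(0)$ are exactly the limits $\psi_{w,t}$ of Soibelman's representations. They later extended it to all $n$ (\cite{GP2}; see also Das \& Dey \cite{DD}).

Matassa \& Yuncken \cite{MY} used crystal bases to construct a limit $C(K_0)$ for every $K$, and Das, Dey \& Pal \cite{DDP} proved that it agrees with $A_n(0)$ in type $A_n$. Recently Sims \& Yuncken \cite{SY} realized $C(K_0)$ as the $C^*$-algebra of a groupoid whose orbit space is $W$, which accounts for the parametrization in all finite types.

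All these results concern finite dimensional Lie algebras. Crystal bases exist for every symmetrizable Kac--Moody algebra $\g$, and Soibelman's construction makes sense there too (see Narayanan \cite{Nar} for the affine case). In this paper we determine what becomes of the Giri--Pal theorem in that generality. We define the crystallized algebra $A(0)$ by unitary matrices that are indexed by crystals and respect their tensor products. In finite type this gives back $C(K_0)$. The main results, Theorems~\ref{thm:main} and~\ref{thm:limit}, are as follows.
\begin{enumerate}
\item Up to approximate unitary equivalence, the irreducible representations correspond bijectively to pairs $(I,\chi)$. Here $I\subseteq W$ is a directed ideal of the Bruhat order, and $\chi$ is a character of the lattice of weights $\gamma$ for which $w\gamma$ is eventually constant along $I$. We also determine all weak containments.
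\item The finite ideals give the representations $\psi_{w,t}$. Each pair with $I$ infinite gives continuum many inequivalent irreducible representations. Thus the parametrization by $W\times T$ holds if and only if $\g$ is of finite type. In affine type there is exactly one additional circle of kernels.
\item In every type, each irreducible representation is a limit of representations $\psi^{(q)}_{w(q),t}$ as $q\to0+$, provided $w(q)$ is allowed to move along $I$.
\end{enumerate}
For infinite $I$ the limit is in the strong-$*$ topology, with convergence of norms. We do not know whether it can be taken in operator norm.

The proofs use several earlier ideas. The product rule for matrix coefficients of crystals appears in Smith \cite{Smi}. The relations in Lemma~\ref{lem:rel} are due in finite type to Matassa \& Yuncken \cite{MY}; here they are deduced from unitarity and the product rule. Infinite words in crystal elements were used by Sims \& Yuncken \cite{SY}. In finite type such words are eventually constant, and our new representations come from words that are not. The description of weak containment is modelled on that of Neshveyev \& Tuset \cite{NT} for $C(K_q)$.

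Section~2 constructs $A(0)$. Section~3 states the classification and derives the limit theorem and some applications from it. Section~4 proves the classification.

\section{Crystallization}

\subsection{The quantum group}

Fix a symmetrizable generalized Cartan matrix of size $n$, with Kac--Moody algebra $\g$. Let $P$ be a weight lattice of finite rank, with linearly independent simple roots $\alpha_i\in P$ and linearly independent simple coroots $h_i\in P^*$. Write $P^+$ for the set of dominant weights. We call $\lambda$ \emph{regular} if $\langle\lambda,h_i\rangle>0$ for all $i$. Every weight is a difference of two regular ones. Let $T=\operatorname{Hom}(P,S^1)$, and let $W$ be the Weyl group, with simple reflections $s_i$ and Bruhat order $\le$.

For $U_q(\g)$ we follow the conventions of \cite{Kas91,MY}:
\[
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\quad
\Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\quad
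E_i^*=q_iF_iK_i^{-1},\quad K_i^*=K_i.
\]
For $\lambda\in P^+$, let $B(\lambda)$ be the crystal of highest weight $\lambda$, with the usual maps $\tilde e_i,\tilde f_i,\varepsilon_i,\varphi_i,\wt$. Denote its element of weight $w\lambda$ by $b_{w\lambda}$. On $b\otimes c$, the operator $\tilde f_i$ acts on the first factor when $\varphi_i(b)>\varepsilon_i(c)$, and $\tilde e_i$ does so when $\varphi_i(b)\ge\varepsilon_i(c)$. Each connected component of $B(\lambda)\otimes B(\mu)$ is isomorphic to some $B(\nu)$ in a unique way.

For $0<q<1$, let $V_q(\lambda)$ be the module obtained by specializing the lower global basis. Tanisaki \cite{Tan} proved that integrable highest weight modules have the Weyl--Kac character whenever $q$ is not a root of unity. Hence $V_q(\lambda)$ is irreducible and its invariant Hermitian form is nondegenerate. On each weight space, the Gram matrix of the global basis is continuous in $q$ and tends to the identity as $q\to0+$ (\cite[\S5.1]{Kas91}). It is therefore positive definite for all $q\in(0,1)$. We orthonormalize the global basis by the inverse square root of this matrix. This identifies the completion of $V_q(\lambda)$ with $\ell^2(B(\lambda))$, whose basis vectors we write as $\delta_b$.

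A \emph{$q$-representation} on a Hilbert space $\cH$ is a family of unitaries $u^\lambda$ on $\ell^2(B(\lambda))\otimes\cH$, $\lambda\in P^+$, such that
\begin{equation}\label{eq:mon}
u^\lambda_{13}u^\mu_{23}(J\otimes1)=(J\otimes1)u^\nu
\end{equation}
for every isometric intertwiner $J:V_q(\nu)\to V_q(\lambda)\otimes V_q(\mu)$. In finite type these are the unital $*$-representations of $C(K_q)$.

Let $\cA$ be the free unital $*$-algebra on symbols $z_{b,c}$, where $b,c\in B(\lambda)$ and $\lambda\in P^+$. We regard a family $(u^\lambda)$ as the $*$-homomorphism $\pi:\cA\to\mathcal L(\cH)$ that sends $z_{b,c}$ to the $(b,c)$ entry of $u^\lambda$. The entries of the highest weight column will be written
\[
y_b=z_{b,b_\lambda}\quad(b\in B(\lambda)),\qquad y_{w\lambda}=y_{b_{w\lambda}}.
\]
If $\pi=(u^\lambda)$ and $\sigma=(v^\lambda)$ are $q$-representations, so is $\pi*\sigma=(u^\lambda_{12}v^\lambda_{13})$. Explicitly,
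\begin{equation}\label{eq:conv}
(\pi*\sigma)(z_{b,c})=\sum_d\pi(z_{b,d})\otimes\sigma(z_{d,c}).
\end{equation}

Each $t\in T$ gives a one dimensional $q$-representation $\chi_t(z_{b,c})=\delta_{b,c}\,t(\wt b)$. On $\ell^2(\N)$, let $S$ be the left shift, $N$ the number operator, and $\Pi$ the projection onto $\mathbb Ce_0$. Under the $i$th copy of $U_{q_i}(\mathfrak{sl}_2)$, the module $V_q(\lambda)$ is an orthogonal sum of finite dimensional modules, so it carries a unitary corepresentation of $C(SU_{q_i}(2))$. Apply to it the representation of $C(SU_{q_i}(2))$ that sends the fundamental matrix to
\begin{equation}\label{eq:su2}
\begin{pmatrix}S\sqrt{1-q_i^{2N}}&-q_i^{N+1}\\ q_i^N&\sqrt{1-q_i^{2N}}\,S^*\end{pmatrix}.
\end{equation}
This gives a $q$-representation $\psi_i^{(q)}$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the \emph{Soibelman representations} on $\cH_w=\ell^2(\N)^{\otimes l}$ are
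\[
\psi^{(q)}_w=\psi^{(q)}_{i_1}*\cdots*\psi^{(q)}_{i_l},\qquad \psi^{(q)}_{w,t}=\psi^{(q)}_w*\chi_t .
\]

\subsection{The limiting relations}

We will use Kashiwara's uniqueness theorem \cite[Theorem~3]{Kas91} in the following form. Take an integrable module in category $\mathcal O$ with a crystal base. Then the decomposition of its crystal into components is induced by a decomposition of the module into irreducibles that respects the crystal lattices.

\begin{proposition}\label{prop:limits}
For every $a\in\cA$, the norm limit $\psi_{w,t}(a)=\lim_{q\to0+}\psi^{(q)}_{w,t}(a)$ exists. The limit $\psi_i$ of $\psi_i^{(q)}$ is given by
\begin{equation}\label{eq:psii}
\psi_i(z_{b,c})=
\begin{cases}
(S^*)^{\varepsilon_i(c)}\,\Pi^k\,S^{\varphi_i(b)}&\text{if }b=\tilde f_i^kc,\ k\ge0,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $\Pi^0=1$.
\end{proposition}

\begin{proof}
The matrix \eqref{eq:su2} tends in norm to $\left(\begin{smallmatrix}S&0\\ \Pi&S^*\end{smallmatrix}\right)$. The $(m+1)$-dimensional $U_{q_i}(\mathfrak{sl}_2)$-module embeds in the $m$th tensor power of the fundamental one. In the limit, the crystal element with $\varepsilon_i=k$ goes to $2^{\otimes k}\otimes1^{\otimes(m-k)}$. Multiplying entries gives \eqref{eq:psii} for this module.

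Now $V_q(\lambda)$ is an orthogonal sum of the finite dimensional blocks $\bigoplus_kV_q(\lambda)_{\mu+k\alpha_i}$. By the uniqueness theorem, for small $q$ each block is isomorphic to a sum of irreducible $U_{q_i}(\mathfrak{sl}_2)$-modules, through a matrix that converges to the decomposition of its crystal into $i$-strings. This proves \eqref{eq:psii}. Since the blocks are finite, $\psi^{(q)}_{w,t}(z_{b,c})$ is a finite sum of tensor products of such entries, over an index set independent of $q$. So it converges too.
\end{proof}

For $x,x'\in B(\lambda)\otimes B(\mu)$, put $z_{x,x'}=0$ if $x$ and $x'$ lie in different components. Otherwise define $z_{x,x'}$ by identifying their component with some $B(\nu)$. We say that a family of representations on a fixed Hilbert space \emph{converges} if each of the unitaries $u^\lambda$ converges in the strong-$*$ topology. When the limiting matrices are known to be unitary, strong convergence of the entries is enough for this.

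\begin{proposition}\label{prop:rel}
If $q$-representations $\pi_q$ converge as $q\to0+$, then the limiting matrices are unitary and their entries satisfy
\begin{equation}\label{eq:prod}
z_{b,c}\,z_{b',c'}=z_{b\otimes b',\,c\otimes c'}.
\end{equation}
This applies in particular to $\psi^{(q)}_{w,t}$.
\end{proposition}

\begin{proof}
A strong-$*$ limit of unitaries is unitary. Consider a component $B(\nu)\subseteq B(\lambda)\otimes B(\mu)$, and let $J_0$ be the corresponding isometry of $\ell^2$-spaces. The uniqueness theorem gives a highest weight vector in the tensor product of the crystal lattices that lifts the top of this component. It has finitely many coordinates, so it can be specialized at all small $q$. After normalization it defines isometric intertwiners $J_q$, and $J_q\to J_0$ strongly. Thus \eqref{eq:mon} holds in the limit with $J=J_0$. These equations, taken over all components, are \eqref{eq:prod}.

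The unitaries of $\psi_i^{(q)}$ converge block by block, and hence their products converge.
\end{proof}

\subsection{The crystallized algebra $A(0)$}

\begin{definition}
A \emph{$0$-representation} is a unital $*$-homomorphism $\pi:\cA\to\mathcal L(\cH)$ that satisfies \eqref{eq:prod} and for which each matrix $u^\lambda=(\pi(z_{b,c}))_{b,c\in B(\lambda)}$ is unitary. The $C^*$-algebra $A(0)$ is the separated completion of $\cA$ for the seminorm $\sup_\pi\|\pi(a)\|$, where $\pi$ runs over the $0$-representations.
\end{definition}

The supremum is finite because the generators act as contractions, and $A(0)$ is separable. From now on a \emph{representation} means a $0$-representation. In finite type every unital $*$-representation of $A(0)$ is one. In infinite type unitarity involves infinite sums, and their strong convergence is part of the definition, just as it is for $q>0$.

Representations are closed under direct sums and under $*$. We write $\pi\prec\sigma$, and say that $\pi$ is \emph{weakly contained} in $\sigma$, if $\ker\sigma\subseteq\ker\pi$ in $A(0)$. Equivalently, $\|\pi(a)\|\le\|\sigma(a)\|$ for all $a\in\cA$. We also write $\psi^{(0)}_{w,t}=\psi_{w,t}$ and $\psi_w=\psi_{w,1}$.

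\section{The classification}

\subsection{Irreducible representations}

We first treat the representations just constructed, following Soibelman's argument for finite type. Let $\Omega_w=e_0\otimes\cdots\otimes e_0\in\cH_w$.

\begin{theorem}\label{thm:irr}
For $0\le q<1$, the family $\psi^{(q)}_{w,t}$ is irreducible, and the $C^*$-algebra it generates contains the compact operators. For regular $\lambda$, the operator $\psi_{w,t}(y_{w\lambda})$ is $t(\lambda)$ times the projection onto $\mathbb C\Omega_w$.
\end{theorem}

\begin{proof}
We may take $t=1$ and argue by induction on the length of $w$. Write $w=s_iw'>w'$, let $\lambda$ be regular, and put $m=\langle w'\lambda,h_i\rangle>0$.

The unitary $u^\lambda$ of $\psi^{(q)}_{w'}$ maps $\delta_{b_\lambda}\otimes\cH_{w'}$ into the Demazure module of $w'$ tensored with $\cH_{w'}$. That module is generated by its extremal vector under the $E_j$ (\cite[\S3.2]{Kas93}). Hence $\psi^{(q)}_{w'}(y_c)=0$ unless $\wt c\in w'\lambda+\sum_j\N\alpha_j$, and this persists at $q=0$. On the other hand, $w'\lambda+k\alpha_i$ is not a weight for $k>0$. So $b_{w'\lambda}$ is the only $c$ of weight in $w'\lambda+\Z\alpha_i$ for which $\psi^{(q)}_{w'}(y_c)$ can be nonzero.

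For $0\le k\le m$, let $C_k$ be the coefficient of $\psi_w^{(q)}$ with column vector $\delta_{b_\lambda}$ and row vector the normalization of $F_i^{m-k}\delta_{b_{w'\lambda}}$. At $q=0$ use the row $\tilde f_i^{m-k}b_{w'\lambda}$. Only one term survives in \eqref{eq:conv}, so $C_k$ is a positive multiple of
\[
(q_i^N)^{m-k}\Bigl(S\sqrt{1-q_i^{2N}}\Bigr)^k\otimes\psi^{(q)}_{w'}(y_{w'\lambda}),
\]
where $0^N=\Pi$. For $k=0$ the multiple is $1$. By induction, $C_0=\psi^{(q)}_w(y_{w\lambda})$ is a compact positive diagonal contraction whose eigenspace for $1$ is $\mathbb C\Omega_w$. At $q=0$ it is the projection onto this line. In all cases that projection lies in the generated $C^*$-algebra.

It remains to show that $\Omega_w$ is cyclic. We prove by induction that it is cyclic for the unital algebra generated by the adjoints $z_{b,c}^*$. Let $L\subseteq\cH_w$ be the closed subspace it generates under this algebra, and let
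\[
L'=\{\eta\in\cH_{w'}:\ell^2(\N)\otimes\eta\subseteq L\}.
\]
The vector $C_k^*\Omega_w$ is a nonzero multiple of $e_k\otimes\Omega_{w'}$, and $m$ can be arbitrarily large. So $\Omega_{w'}\in L'$. Let $u,u',u''$ be the unitaries of $\psi^{(q)}_w,\psi^{(q)}_{w'},\psi^{(q)}_i$ for any one dominant weight. Then $(u'_{13})^*=u^*u''_{12}$, which shows that $L'$ is invariant under all $\psi^{(q)}_{w'}(z_{b,c}^*)$. Hence $L'=\cH_{w'}$ and $L=\cH_w$.
\end{proof}

By an \emph{ideal} of $W$ we mean a nonempty, downward closed subset $I$ in which any two elements have a common upper bound. The finite ideals are the intervals $[1,w]$. The group $W$ itself is an ideal (\cite[Proposition~2.2.9]{BB}). For $v\le w$ and for an ideal $I$, define subgroups of $P$ by
\begin{align*}
P_{v,w}&=\{\gamma\in P: u\gamma=v\gamma\text{ for all }u\in[v,w]\},\\
P_I&=\{\gamma\in P:\text{for some }v\in I,\ u\gamma=v\gamma\text{ for all }u\in I\text{ with }u\ge v\}.
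\end{align*}
Note that $P_I=P$ when $I$ is finite. Annihilators in $T$ are denoted by $\perp$.

\begin{theorem}\label{thm:main}
Let $\g$ be any symmetrizable Kac--Moody algebra.
\begin{enumerate}
\item[(a)] For every irreducible representation $\pi$ of $A(0)$, there are an ideal $I\subseteq W$ and $t\in T$ such that
\[
\|\pi(a)\|=\sup_{w\in I}\|\psi_{w,t}(a)\|\qquad(a\in A(0)).
\]
The assignment $\ker\pi\mapsto(I,t|_{P_I})$ is a well defined bijection from the set of kernels of irreducible representations onto $\bigsqcup_I\operatorname{Hom}(P_I,S^1)$. We call this pair the \emph{label} of $\pi$.
\item[(b)] Up to unitary equivalence, $\psi_{w,t}$ is the only irreducible representation with label $([1,w],t)$.
\item[(c)] Each label with $I$ infinite belongs to continuum many inequivalent irreducible representations. None of their images contains a nonzero compact operator.
\item[(d)] Let $Z\subseteq W\times T$. Then $\psi_{v,r}\prec\bigoplus_{(w,t)\in Z}\psi_{w,t}$ if and only if $r$ lies in the closure of
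\[
\bigcup_{(w,t)\in Z,\ w\ge v}t\,P_{v,w}^\perp .
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~4. Parts (a) and (d) together determine the hull-kernel topology on the set of labels. Irreducible representations of $A(0)$ act on separable spaces. So by (b), (c) and Voiculescu's theorem \cite{Voi}, two of them have the same label if and only if they are approximately unitarily equivalent.

\begin{theorem}\label{thm:limit}
The irreducible representations of $A(0)$ are precisely the irreducible limits, as $q\to0+$, of irreducible $q$-representations. More exactly, let $\pi$ be irreducible on $\cH$, with $I$ and $t$ as in Theorem~\ref{thm:main}. There are $w(q)\in I$ and unitaries $U_q:\cH\to\cH_{w(q)}$ such that
\[
\pi_q=U_q^*\,\psi^{(q)}_{w(q),t}(\cdot)\,U_q
\]
converges to $\pi$, and $\|\pi_q(a)\|\to\|\pi(a)\|$ for every $a\in\cA$.

If $I$ is finite, one can take $w(q)$ constant and $\pi_q(a)\to\pi(a)$ in norm. If $I$ is infinite, the length of $w(q)$ tends to infinity in every such approximation.
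\end{theorem}

\begin{proof}
Limits are representations by Proposition~\ref{prop:rel}, and the $\pi_q$ above are irreducible by Theorem~\ref{thm:irr}. The case of finite $I$ follows from Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:limits}.

Let $I$ be infinite, so that $\cH$ is infinite dimensional. Fix a unit vector $\xi\in\cH$. Its vector state is pure and vanishes on $\bigcap_{w\in I}\ker\psi_{w,t}$. By \cite[3.4.2]{Dix}, there are $w_k\in I$ and unit vectors $\xi_k$ such that the vector states of $\sigma_k=\psi_{w_k,t}$ at $\xi_k$ converge weak-$*$ to it. By Theorem~\ref{thm:main}(a),
\begin{equation}\label{eq:norms}
\|\sigma_k(a)\|\le\|\pi(a)\|.
\end{equation}
Also $\|\sigma_k(a')\xi_k\|\to\|\pi(a')\xi\|$ for all $a'\in\cA$, and $\xi$ is cyclic. Therefore $\liminf\|\sigma_k(a)\|\ge\|\pi(a)\|$, and with \eqref{eq:norms} we get $\|\sigma_k(a)\|\to\|\pi(a)\|$. As the image of $\pi$ is noncommutative, we may assume that $w_k\ne1$ for all $k$.

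By the Gram--Schmidt process, choose $a_j\in\cA$ such that the vectors $\pi(a_j)\xi$ are orthonormal and span $\pi(\cA)\xi$. The inner products of the vectors $\sigma_k(a_j)\xi_k$ tend to $\delta_{j,j'}$. Both $\cH$ and $\cH_{w_k}$ are separable and infinite dimensional, so there are unitaries $V_k:\cH\to\cH_{w_k}$ with
\[
\|V_k\pi(a)\xi-\sigma_k(a)\xi_k\|\longrightarrow0
\]
for each $a=a_j$. The same holds when $\pi(a)\xi=0$, and hence for all $a\in\cA$. Applying this to $a'$ and to $aa'$ gives $V_k^*\sigma_k(a)V_k\pi(a')\xi\to\pi(aa')\xi$. Thus $V_k^*\sigma_k(a)V_k\to\pi(a)$ strongly.

Enumerate the generators of $\cA$. By Proposition~\ref{prop:limits}, we can let $k(q)\to\infty$ so slowly that $\psi^{(q)}_{w_{k(q)},t}$ and $\sigma_{k(q)}$ differ by at most $1/k(q)$ on the first $k(q)$ generators, for small $q$. Then $w(q)=w_{k(q)}$ and $U_q=V_{k(q)}$ have the required properties.

Finally, suppose that some approximation has $w(q)$ of bounded length along a sequence $q\to0$. Passing to a subsequence, assume that its reduced word is constant, with product $w$. Strong convergence gives $\|\pi(a)\|\le\|\psi_{w,t}(a)\|$. By Theorem~\ref{thm:main}(a) and (d) this forces $I\subseteq[1,w]$, a contradiction.
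\end{proof}

\begin{remark}
Two questions are not settled here. The first is whether one can arrange $\|\pi_q(a)-\pi(a)\|\to0$ when $I$ is infinite. The second is whether, for infinite $W$ and fixed $q>0$, the irreducible $q$-representations are classified by the same labels.
\end{remark}

\subsection{Applications}

\begin{corollary}\label{cor:typeI}
The following are equivalent: $\g$ is of finite type; every irreducible representation of $A(0)$ is equivalent to some $\psi_{w,t}$; the $C^*$-algebra $A(0)$ is of type~I.
\end{corollary}

\begin{proof}
If $W$ is finite, use Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:irr}. If $W$ is infinite, apply Theorem~\ref{thm:main}(c) to $I=W$.
\end{proof}

\begin{proposition}
If $P$ is the weight lattice of a simply connected compact semisimple Lie group $K$, then $A(0)\cong C(K_0)$. In particular, $A(0)\cong A_n(0)$ for $K=SU(n+1)$.
\end{proposition}

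\begin{proof}
Let $w_0$ be the longest element of $W$. By Corollary~\ref{cor:typeI} and Theorem~\ref{thm:main}(d), the representation $\int_T^\oplus\psi_{w_0,t}\,dt$ is faithful. The sum in \eqref{eq:z} below is finite in this case, so the image is generated by the images of the $y_b$. This is the definition of $C(K_0)$ in \cite{MY}. The last assertion is then the comparison theorem of \cite{DDP}.
\end{proof}

So in type $A_n$, Theorem~\ref{thm:main} reduces to the classification in \cite{GP1,GP2}. We next make the labels explicit in general. For $J\subseteq\{1,\dots,n\}$, let $W_J=\langle s_j:j\in J\rangle$.

\begin{proposition}
The ideals of $W$ are exactly the finite products $W_{J_1}W_{J_2}\cdots W_{J_m}$. If $\g$ is of indecomposable affine type, the only infinite ideal is $W$, and $P_W$ is the lattice of $W$-invariant weights. If moreover $P$ has the minimal rank $n+1$, the set of labels is $(W\times T)\sqcup S^1$.
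\end{proposition}

\begin{proof}
We use Jullien's theorem (see \cite{KP}). It says that a nonempty set of words over a finite alphabet which is closed under subwords and directed is a finite product of sets of two kinds: a single letter together with the empty word, or all words over a subalphabet.

An ideal $I$ has a cofinal chain $w_1\le w_2\le\cdots$. By the subword property and K\"onig's lemma, we can choose reduced words for the $w_k$ so that each is a subword of the next. Apply Jullien's theorem to the set of all their subwords and multiply out in $W$. This writes $I$ as a product of groups $W_J$. Conversely, such a product is the set of values of all subwords of a nested sequence of words. The values of the subwords of one word form the interval below its Demazure product, and an increasing union of such intervals is an ideal.

In affine type every proper $W_J$ is finite, so $W$ is the only infinite ideal. For $v\in W$, the downward closed set $\{w:w\not\ge v\}$ is then finite. Otherwise K\"onig's lemma would give an infinite chain in it, and so an infinite proper ideal. Hence for each $i$ there is $w$ with $w\ge v$ and $ws_i\ge v$. It follows that $s_i$ fixes $P_W$ pointwise. Invariant weights clearly lie in $P_W$, and they form a lattice of rank $\operatorname{rank}P-n$.
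\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section $\lambda,\mu,\nu$ denote regular weights. For a simple reflection $s$, put $u^-=\min(u,su)$ and $u^+=\max(u,su)$. Both maps $u\mapsto u^\pm$ preserve the Bruhat order, by the lifting property \cite[Proposition~2.2.7]{BB}.

\subsection{Partial isometries}

The crystal $B(\lambda)$ can be realized as the set of Lakshmibai--Seshadri paths of shape $\lambda$ (\cite{Lit94,Kas96}). Each $b\in B(\lambda)$ therefore has an initial direction $\iota(b)\in W$ and a final direction $\kappa(b)\in W$. We need the following standard properties, which can be read off from the definition of the paths and the root operators.
\begin{enumerate}
\item[(L1)] One has $\kappa(b)\le\iota(b)$. Equality holds exactly for the elements $b_{w\lambda}$, where both are $w$.
\item[(L2)] If $s_i\iota(b)<\iota(b)$, then $\varepsilon_i(b)>0$. If $s_i\kappa(b)>\kappa(b)$, then $\varphi_i(b)>0$.
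\item[(L3)] Let $b'=\tilde f_ib$. If $\iota(b')\ne\iota(b)$, then $\varepsilon_i(b)=0$ and $\iota(b')=s_i\iota(b)>\iota(b)$. If $\kappa(b')\ne\kappa(b)$, then $\varphi_i(b')=0$ and $\kappa(b')=s_i\kappa(b)>\kappa(b)$.
\end{enumerate}
For $b\in B(\lambda)$ and $c\in B(\mu)$, write $b\rhd c$ if $b\otimes c$ lies in the component of $b_\lambda\otimes b_\mu$. In that case $bc$ denotes the corresponding element of $B(\lambda+\mu)$. The next lemma is Littelmann's criterion for standard tableaux \cite{Lit96}. We include a proof that covers our setting.

\begin{lemma}\label{lem:cartan}
One has $b\rhd c$ if and only if $\kappa(b)\ge\iota(c)$. In that case $\iota(bc)=\iota(b)$ and $\kappa(bc)=\kappa(c)$.
\end{lemma}

\begin{proof}
We first show that the crystal operators preserve the condition $\kappa(b)\ge\iota(c)$. By (L3), $\tilde f_i$ could destroy it only by acting on $c$ and changing $\iota(c)$. Then $\varphi_i(b)\le\varepsilon_i(c)=0$, so $s_i\kappa(b)<\kappa(b)$ by (L2). The lifting property gives $\kappa(b)\ge s_i\iota(c)$. Similarly, $\tilde e_i$ could destroy it only by acting on $b$ and changing $\kappa(b)$. Then $\varepsilon_i(c)\le\varphi_i(b)=0$, so $s_i\iota(c)>\iota(c)$, and $s_i\kappa(b)\ge\iota(c)$.

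A highest weight element satisfying the condition has $b=b_\lambda$, hence $\iota(c)=1$ and $c=b_\mu$. This proves the first assertion.

The triples $x\otimes b\otimes c$ with $x\rhd b\rhd c$ now form a union of components with only one highest weight element. So they form the top component of the triple product. Consequently, if $b\rhd c$, then $x\rhd bc$ is equivalent to $x\rhd b$. Letting $x$ run over the extremal elements gives $\iota(bc)=\iota(b)$. The statement about $\kappa$ follows in the same way.
\end{proof}

Put $p_b=y_b^*y_b$. The identities below hold in every representation, which we omit from the notation. Infinite sums converge strongly.

\begin{lemma}\label{lem:rel}
The $y_b$ are partial isometries, and the $p_b$, $b\in B(\lambda)$, are orthogonal projections with sum $1$. The product $y_by_c$ is $y_{bc}$ if $b\rhd c$, and is $0$ otherwise. The projection
\[
Q_w=\sum_{x\in B(\lambda),\ \kappa(x)\ge w}p_x
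\]
does not depend on $\lambda$, and
\begin{equation}\label{eq:yy}
y_by_c^*=\delta_{b,c}\,Q_{\iota(b)}\qquad(b,c\in B(\mu)).
\end{equation}
\end{lemma}

\begin{proof}
The product rule is a case of \eqref{eq:prod}, and $\sum_bp_b=1$ by unitarity. Let $E$ be the projection of $\ell^2(B(\lambda)\otimes B(\mu))$ onto the top component. By \eqref{eq:prod} it commutes with $u^\lambda_{13}u^\mu_{23}$. Therefore
\[
(u^\lambda_{13})^*E\,u^\lambda_{13}=u^\mu_{23}E\,(u^\mu_{23})^*.
\]
Compare the entries in row $b_\lambda\otimes b$ and column $b_\lambda\otimes c$. On the left we get $\delta_{b,c}\sum_{x\rhd b}p_x$. On the right we get $y_by_c^*$, because $b_\lambda\rhd d$ only for $d=b_\mu$. By Lemma~\ref{lem:cartan}, this proves \eqref{eq:yy} and the independence of $\lambda$. Finally $y_b=y_b\sum_cp_c=y_by_b^*y_b$, and \eqref{eq:yy} shows that the $p_b$ are orthogonal.
\end{proof}

The $y_b$ determine all the other entries. Let $b,c$ belong to one highest weight crystal, whose highest weight need not be regular. Choose $\mu$ with $\langle\mu,h_i\rangle>\varepsilon_i(c)$ for all $i$. Then $b_\mu\otimes c$ is a highest weight element of regular weight $\nu=\mu+\wt c$. Identify its component with $B(\nu)$. By \eqref{eq:prod},
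\begin{equation}\label{eq:z}
z_{b,c}=\sum_{x\in B(\mu)}y_x^*y_xz_{b,c}=\sum_{x\in B(\mu),\ x\otimes b\in B(\nu)}y_x^*\,y_{x\otimes b}.
\end{equation}
In particular, $z_{b,c}=0$ unless $b$ is obtained from $c$ by applying operators $\tilde f_i$. So each row of each of the unitaries is supported on a finite set that does not depend on the representation. The sums \eqref{eq:conv} are therefore finite at $q=0$. Functoriality of the minimal tensor product then gives
\begin{equation}\label{eq:tensor}
\pi'\prec\pi,\quad\sigma'\prec\sigma\quad\Longrightarrow\quad\pi'*\sigma'\prec\pi*\sigma.
\end{equation}

For an injective map $g$ from a subset of $B(\mu)$ to $B(\nu)$, put $[g]=\sum_cy_{g(c)}^*y_c$. The summands have orthogonal initial supports and orthogonal ranges, so the sum converges. We call $g$ a \emph{matching} if $\iota(g(c))=\iota(c)$ for all $c$ in its domain. Grade $\cA$ by $\deg z_{b,c}=\wt c$ and $\deg z_{b,c}^*=-\wt c$.

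\begin{lemma}\label{lem:normal}
Let $m$ be a monomial in the $z_{b,c}$ and their adjoints. If all $\langle\mu,h_i\rangle$ are sufficiently large, there is a matching $g$ from $B(\mu)$ to $B(\mu-\deg m)$ such that $m=[g]$ in every representation.
\end{lemma}

\begin{proof}
Given any injective partial map $g$ and any $\lambda$, define its refinement by $xc\mapsto x\,g(c)$, for those $x\in B(\lambda)$ with $x\rhd c$ and $x\rhd g(c)$. By Lemma~\ref{lem:cartan}, this is a matching from $B(\lambda+\mu)$ to $B(\lambda+\nu)$. Inserting $\sum_xy_x^*y_x=1$ in the middle of each summand shows that refinement does not change $[g]$.

The generators thus have the required form by \eqref{eq:z}, and $[g]^*=[g^{-1}]$. To multiply two matchings $g$ and $g'$, refine them until the target crystal of $g$ is the source crystal of $g'$. Then \eqref{eq:yy} and $Q_{\iota(c)}y_c=y_c$ give $[g'][g]=[g'\circ g]$.
\end{proof}

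It follows that the von Neumann algebra generated by a representation is
\begin{equation}\label{eq:vN}
\mathcal M=\text{the weakly closed span of }\{y_c^*y_d:\iota(c)=\iota(d)\},
\end{equation}
where $c$ and $d$ run over crystals of regular highest weights.

\subsection{The support of a representation}

The \emph{support} of $\pi$ is the downward closed set $I(\pi)=\{w\in W:Q_w\ne0\text{ in }\pi\}$. By \eqref{eq:yy}, $\pi(y_b)\ne0$ exactly when $\iota(b)\in I(\pi)$. In particular the support depends only on $\ker\pi$.

For example, $I(\psi_{w,t})=[1,w]$. Indeed, $w$ lies in the support by Theorem~\ref{thm:irr}. If $\psi_{w,t}(y_b)\ne0$, then \eqref{eq:psii} gives $b=\tilde f_{i_1}^{k_1}\cdots\tilde f_{i_l}^{k_l}b_\lambda$, and so $\iota(b)\le w$ by (L3) and the subword property.

\begin{lemma}\label{lem:directed}
The support of an irreducible representation is an ideal.
\end{lemma}

\begin{proof}
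It contains $1$, since $Q_1=1$. If $v,v'\in I(\pi)$, then $Q_v\mathcal MQ_{v'}\ne0$ by irreducibility. By \eqref{eq:vN}, $Q_vy_c^*y_dQ_{v'}\ne0$ for some $c,d$ with $\iota(c)=\iota(d)$. This forces $\kappa(c)\ge v$, $\kappa(d)\ge v'$ and $\iota(c)\in I(\pi)$. Thus $\iota(c)$ is a common upper bound of $v$ and $v'$ in $I(\pi)$.
\end{proof}

The next proof begins with the averaging argument used in gauge-invariant uniqueness theorems for graph algebras (see \cite{HR}).

\begin{lemma}\label{lem:gauge}
If $\pi$ is irreducible and $I(\pi)\subseteq I(\sigma)$, then $\pi\prec\sigma*\chi_t$ for some $t\in T$.
\end{lemma}

\begin{proof}
Let $a\in\cA$ have degree $0$. By Lemma~\ref{lem:normal}, $a=\sum X_{d,c}\,y_d^*y_c$ in every representation, for a fixed bounded matrix $X$ indexed by some $B(\mu)$. This matrix is block diagonal, with one block $X_w$ for each value $w$ of $\iota$. By \eqref{eq:yy}, the $y_d^*y_c$ with $\iota(c)=\iota(d)=w$ are matrix units. They are orthogonal for different $w$, and nonzero exactly when $w$ lies in the support. Hence
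\begin{equation}\label{eq:core}
\|\pi(a)\|=\sup_{w\in I(\pi)}\|X_w\|\le\sup_{w\in I(\sigma)}\|X_w\|=\|\sigma(a)\|.
\end{equation}

The grading defines a continuous action $\theta$ of $T$ on $A(0)$, with $\sigma\circ\theta_t=\sigma*\chi_t$. The inequality in \eqref{eq:core} extends by continuity to its fixed point algebra. Suppose $a\in A(0)$ is killed by every $\sigma*\chi_t$. Then $\sigma$ kills $\int_T\theta_t(a^*a)\,dt$, and so does $\pi$. The integrand is positive and continuous, so $\pi(a)=0$. We have shown that $\bigcap_t\ker(\sigma*\chi_t)\subseteq\ker\pi$.

Assume that the lemma fails. For each $t$ choose $a_t\in\ker(\sigma*\chi_t)$ with $\|\pi(a_t)\|=1$. Choose also a neighbourhood $O_t$ of $t$ such that $\|(\sigma*\chi_r)(a_t)\|\le1/2$ for $r\in O_t$. Finitely many $O_t$ cover $T$. Since $\ker\pi$ is a prime ideal, one of them satisfies $\pi\prec\bigoplus_{r\in O_t}\sigma*\chi_r$. This gives $\|\pi(a_t)\|\le1/2$, a contradiction.
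\end{proof}

\subsection{Irreducible representations}

By Lemma~\ref{lem:directed}, the support of an irreducible representation is either an interval $[1,w]$ or an infinite ideal. We take the two cases in turn.

\subsubsection{Case 1: the support is finite}

\begin{proposition}\label{prop:finite}
Let $\pi$ be irreducible with support $[1,w]$. Then $Q_w$ has rank one, there is a unique $t\in T$ with $y_{w\lambda}=t(\lambda)Q_w$ for all $\lambda$, and $\pi$ is unitarily equivalent to $\psi_{w,t}$.
\end{proposition}

\begin{proof}
If $\kappa(x)\ge w$ and $p_x\ne0$, then $\iota(x)=\kappa(x)=w$, so $x=b_{w\lambda}$. Together with \eqref{eq:yy}, this gives
\[
y_{w\lambda}^*y_{w\lambda}=Q_w=y_{w\lambda}y_{w\lambda}^*,\qquad y_bQ_w=0\quad(b\in B(\lambda),\ b\ne b_{w\lambda}).
\]
Also $y_{w\lambda}y_{w\mu}=y_{w(\lambda+\mu)}$. So the $y_{w\lambda}$ are commuting unitaries on $Q_w\cH$, and by \eqref{eq:vN} they generate $Q_w\mathcal MQ_w=\mathcal L(Q_w\cH)$. Hence $Q_w\cH$ is spanned by a unit vector $\xi$. The eigenvalues of the $y_{w\lambda}$ on $\xi$ extend uniquely to a character $t$ of $P$.

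Let $g$ be a matching from $B(\mu)$ to $B(\nu)$. The vector state of $\xi$ takes the value $t(\mu-\nu)$ on $[g]$ if $g(b_{w\mu})=b_{w\nu}$, and the value $0$ otherwise. By Lemma~\ref{lem:normal}, this state is determined by $(w,t)$, and hence so is $\pi$. By Theorem~\ref{thm:irr}, $\psi_{w,t}$ is irreducible and has the same invariants.
\end{proof}

In particular, $\psi_{w,t}$ does not depend on the reduced word, up to equivalence. We now compare these representations with one another.

\begin{lemma}\label{lem:cox}
Let $w=s_iw'>w'$ and $v\le w$.
\begin{enumerate}
\item[(i)] If $s_iv>v$, then $v\le w'$ and $P_{v,w}=\{\gamma\in P_{v,w'}:\langle v\gamma,h_i\rangle=0\}$.
\item[(ii)] If $v=s_iv'>v'$, then $v'\le w'$ and $P_{v,w}=P_{v',w'}$. If in addition $v\le w'$, then $\langle v'\gamma,h_i\rangle=0$ for all $\gamma\in P_{v,w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the maps $u\mapsto u^\pm$ for $s=s_i$.

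In (i), $u\mapsto u^-$ maps $[v,w]$ into $[v,w']$. This proves $v\le w'$ and the inclusion $\supseteq$. Conversely, if $\gamma\in P_{v,w}$, then $s_iw'\gamma=w'\gamma=v\gamma$, so $s_i$ fixes $v\gamma$.

In (ii), $u\mapsto u^-$ maps $[v,w]$ into $[v',w']$, and $u\mapsto u^+$ maps $[v',w']$ into $[v,w]$. If $v\not\le w'$, the two intervals are disjoint. Left multiplication by $s_i$ then exchanges them, and the claim follows. If $v\le w'$, the first interval contains $w'$ and $w$, and the second contains $v'$ and $v$. So if $u\gamma$ is constant on either interval, its value is fixed by $s_i$, and it takes that value on both.
\end{proof}

\begin{proposition}\label{prop:closure}
Let $v\le w$.
\begin{enumerate}
\item[(a)] If $\lambda-\mu\in P_{v,w}$, then $\psi_w(y_{v\lambda})=\psi_w(y_{v\mu})$.
\item[(b)] If $r,t\in T$ agree on $P_{v,w}$, then $\psi_{v,r}\prec\psi_{w,t}$.
\end{enumerate}
\end{proposition}

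\begin{proof}
Both statements are clear for $w=1$. Let $w=s_iw'>w'$, so that $\psi_w=\psi_i*\psi_{w'}$, and assume them for $w'$.

\emph{Suppose that $s_iv>v$.} Then $b_{v\lambda}$ is the top of its $i$-string, and \eqref{eq:psii} gives
\[
\psi_w(y_{v\lambda})=S^{\langle v\lambda,h_i\rangle}\otimes\psi_{w'}(y_{v\lambda}).
\]
So (a) follows from Lemma~\ref{lem:cox}(i).

For (b), take annihilators in Lemma~\ref{lem:cox}(i). We can then write $r(\gamma)=\tau(v\gamma)r'(\gamma)$, where $r'=t$ on $P_{v,w'}$ and $\tau(\gamma)=\zeta^{\langle\gamma,h_i\rangle}$ for some $\zeta\in S^1$. The character $S\mapsto\zeta$ of the Toeplitz algebra turns $\psi_i$ into $\chi_\tau$, so $\chi_\tau\prec\psi_i$. The representation $\chi_\tau*\psi_{v,r'}$ is irreducible with support $[1,v]$, and it sends $y_{v\lambda}$ to $r(\lambda)Q_v$. By Proposition~\ref{prop:finite} and \eqref{eq:tensor},
\[
\psi_{v,r}\cong\chi_\tau*\psi_{v,r'}\prec\psi_i*\psi_{w',t}=\psi_{w,t}.
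\]

\emph{Suppose that $v=s_iv'>v'$.} Lemma~\ref{lem:cox}(ii) gives $\psi_{v,r}\cong\psi_i*\psi_{v',r}\prec\psi_i*\psi_{w',t}$, which is (b).

For (a), put $m=\langle v'\lambda,h_i\rangle>0$ and $c^\lambda_k=\tilde f_i^kb_{v'\lambda}$. Then $c_m^\lambda=b_{v\lambda}$, and
\begin{equation}\label{eq:string}
\psi_w(y_{v\lambda})=\sum_{k=0}^m(S^*)^k\,\Pi^{m-k}\otimes\psi_{w'}(y_{c_k^\lambda}).
\end{equation}
By (L1) and (L3), $\kappa(c_k^\lambda)\ge v'$ for all $k$, and $\iota(c_k^\lambda)=v$ for $k>0$. By induction, $\psi_{w'}(y_{v'\lambda})=\psi_{w'}(y_{v'\mu})$. Call this operator $Y$.

If $v\not\le w'$, only the term $k=0$ survives in \eqref{eq:string}, and both sides of (a) equal $\Pi\otimes Y$.

If $v\le w'$, then $m$ is the same for $\lambda$ and $\mu$, by Lemma~\ref{lem:cox}(ii). The tensor product rule gives
\[
c_k^\lambda\,b_{v'\mu}=\tilde f_i^kb_{v'(\lambda+\mu)}=c_k^\mu\,b_{v'\lambda}\qquad(0\le k\le m).
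\]
Hence $\psi_{w'}(y_{c_k^\lambda})Y=\psi_{w'}(y_{c_k^\mu})Y$. Multiply on the right by $Y^*$. Since $YY^*=Q_{v'}$, and $y_cQ_{v'}=y_c$ whenever $\kappa(c)\ge v'$, we obtain $\psi_{w'}(y_{c_k^\lambda})=\psi_{w'}(y_{c_k^\mu})$. Now (a) follows from \eqref{eq:string}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $F\subseteq T$ be the closure in the statement. If $r\in F$, the weak containment follows from Proposition~\ref{prop:closure}(b) and the norm continuity of $r\mapsto\psi_{v,r}(a)$.

Let $r\notin F$. Choose a trigonometric polynomial $\phi(\tau)=\sum_\lambda\beta_\lambda\tau(\lambda)$ on $T$ with $|\phi(r)|=1$ and $|\phi|\le1/2$ on $F$. After multiplying by a character of $T$, we may assume that all the $\lambda$ that occur are regular. Put $a=\sum_\lambda\beta_\lambda y_{v\lambda}$. Then $\|\psi_{v,r}(a)\|=1$. It suffices to show that $\|\psi_{w,t}(a)\|\le1/2$ for all $(w,t)\in Z$.

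If $w\not\ge v$, then $\psi_{w,t}(a)=0$. If $w\ge v$, work in $\psi_{w,t}$. The operators $y_{v\lambda}^*$ vanish on the orthogonal complement of $Q_v\cH_w$. On $Q_v\cH_w$ they form a commutative semigroup of isometries. Its minimal unitary extension (\cite[Proposition~I.6.2]{SF}) is a unitary representation $U$ of $P$ such that $U_\lambda^*$ extends $y_{v\lambda}^*$. By Proposition~\ref{prop:closure}(a), for $\gamma\in P_{v,w}$ the operator $U_\gamma$ equals $t(\gamma)$ on $Q_v\cH_w$. By minimality it does so everywhere. Thus the spectrum of $U$ lies in $tP_{v,w}^\perp\subseteq F$, and
\[
\|\psi_{w,t}(a)\|\le\Bigl\|\sum_\lambda\beta_\lambda U_\lambda\Bigr\|\le\frac12.\qedhere
\]
\end{proof}

\subsubsection{Case 2: the support is infinite}

For an ideal $I$, let $\psi_{I,t}=\bigoplus_{w\in I}\psi_{w,t}$. Its support is $I$. For $v\in I$, put
\[
P_{v,I}=\bigcap_{w\in I,\ w\ge v}P_{v,w},\qquad\text{so that}\qquad P_I=\bigcup_{v\in I}P_{v,I}.
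\]
The groups $P_{v,w}$ decrease as $w$ increases, and each $P/P_{v,w}$ is torsion free. As $I$ is directed, $P_{v,I}=P_{v,w}$ for any $w$ that minimizes the rank. Theorem~\ref{thm:main}(d) therefore gives
\begin{equation}\label{eq:wc}
\psi_{v,r}\prec\psi_{I,t}\iff v\in I\text{ and }r=t\text{ on }P_{v,I}.
\end{equation}
It follows that, for any two ideals $I$ and $I'$,
\begin{equation}\label{eq:same}
\ker\psi_{I',r}=\ker\psi_{I,t}\iff I'=I\text{ and }r=t\text{ on }P_I.
\end{equation}

\begin{proposition}\label{prop:kernel}
If $\pi$ is irreducible with support $I$, finite or infinite, then $\ker\pi=\ker\psi_{I,t}$ for some $t\in T$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:gauge}, applied to $\pi$ and $\psi_{I,1}$, gives $t$ with $\pi\prec\psi_{I,t}$. Let $v\in I$, and choose $w\in I$ with $w\ge v$ and $P_{v,w}=P_{v,I}$. Lemma~\ref{lem:gauge}, now applied to $\psi_w$ and $\pi$, gives $r\in T$ with $\psi_w\prec\pi*\chi_{r^{-1}}$, that is, $\psi_{w,r}\prec\pi$. Hence
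\[
\psi_{v,r}\prec\psi_{w,r}\prec\pi\prec\psi_{I,t}.
\]
By \eqref{eq:wc}, $r=t$ on $P_{v,w}$. Proposition~\ref{prop:closure}(b) then gives $\psi_{v,t}\prec\psi_{w,r}\prec\pi$. Since $v\in I$ was arbitrary, $\psi_{I,t}\prec\pi$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $I$ be an infinite ideal and $t\in T$. There are continuum many inequivalent irreducible representations with kernel $\ker\psi_{I,t}$.
\end{proposition}

\begin{proof}
Choose a cofinal chain $w_1<w_2<\cdots$ in $I$ and a regular weight $\lambda$. Let $\mathbf v=(v_1\le v_2\le\cdots)$ be a sequence obtained by writing each $w_j$ either once or twice. There are continuum many such sequences. By Lemma~\ref{lem:cartan}, we can form
\[
c_k=b_{v_k\lambda}\cdots b_{v_2\lambda}b_{v_1\lambda}\in B(k\lambda),\qquad\iota(c_k)=v_k.
\]
In $D=\psi_{I,t}(A(0))$, the projections $p_{c_k}$ are nonzero and decreasing. So the states of $D$ that take the value $1$ on all of them form a nonempty weak-$*$ closed face. An extreme point of this face is a pure state. Its GNS construction gives an irreducible $*$-homomorphism $\pi:\cA\to\mathcal L(\cH)$ that factors through $D$, with a cyclic unit vector $\xi$ fixed by every $\pi(p_{c_k})$.

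We must check that $\pi$ is a $0$-representation. Every polynomial identity that holds in $\psi_{I,t}$ holds in $\pi$. This includes \eqref{eq:prod}. Since $*$-homomorphisms are completely contractive, each matrix $u=(\pi(z_{b,c}))$ is a contraction. The rows are finitely supported, so the entries of $uu^*=1$ are polynomial identities, and they hold too.

To prove $u^*u=1$, fix a column index $c$ and a nonzero vector $\eta=\pi(m)\xi$, where $m$ is a monomial. For large $k$, Lemma~\ref{lem:normal} gives a matching $g$ from $B(k\lambda)$ to $B(\nu)$ with $m=[g]$, where $\nu=k\lambda-\deg m$. Since $\eta\ne0$, we have $mp_{c_k}\ne0$ in $D$. So $c_k$ lies in the domain of $g$, and $mp_{c_k}=p_d\,mp_{c_k}$ for $d=g(c_k)$. Thus $\eta=\pi(p_d)\eta$.

For $k$ large enough, \eqref{eq:z} applies with $\mu=\nu-\wt c$. Under the identification made there, $d=x\otimes b$ for a unique pair $(x,b)$, and $z_{b',c}\,p_d=0$ for all $b'\ne b$. Unitarity in $\psi_{I,t}$ therefore yields the polynomial identity
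\[
p_d\,z_{b,c}^*z_{b,c}\,p_d=p_d.
\]
Hence $\|\pi(z_{b,c})\eta\|=\|\eta\|$, and the contraction $u$ preserves the norm of $\delta_c\otimes\eta$. These vectors are total, so $u^*u=1$.

Thus $\pi$ is an irreducible representation with $\pi\prec\psi_{I,t}$. Its support lies in $I$ and contains every $v_k$, so it equals $I$. By Proposition~\ref{prop:kernel}, $\ker\pi=\ker\psi_{I,r}$ for some $r$. By \eqref{eq:wc}, $r=t$ on $P_I$, and so $\ker\pi=\ker\psi_{I,t}$.

Finally, two different sequences $\mathbf v$ give different elements $c_k\in B(k\lambda)$ for some $k$, and the corresponding projections are orthogonal. If several sequences lead to equivalent representations, their vectors $\xi$ therefore become pairwise orthogonal unit vectors in one separable Hilbert space. So each equivalence class arises from only countably many sequences, and continuum many classes occur.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
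The norm formula in (a) is Proposition~\ref{prop:kernel}. By \eqref{eq:same}, the label is well defined and determines the kernel. Every label occurs, by Theorem~\ref{thm:irr} and Proposition~\ref{prop:closure}(b) for finite $I$, and by Proposition~\ref{prop:exist} for infinite $I$. Part (b) follows from Proposition~\ref{prop:finite}.

The first assertion of (c) is Proposition~\ref{prop:exist}. The second follows from it, because an irreducible representation whose image contains a nonzero compact operator is determined up to equivalence by its kernel (\cite[4.1.10]{Dix}). Part (d) was proved above.
\end{proof}

\end{document}
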